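\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\rmd}{\mathrm d}
\newcommand{\dist}[1]{\|#1\|_{\Z}}
\newcommand{\one}{\mathbf 1}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Localisation on a pair of modes in every\\ irrational \v{S}eba billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Keating, Marklof and Winn showed, under hypotheses on the unperturbed spectrum and eigenfunctions, that a \v{S}eba billiard has eigenfunctions which localise on a pair of unperturbed modes. We prove this without those hypotheses, for every rectangle of irrational squared aspect ratio, every position of the scatterer and every coupling. The eigenfunctions we find fail to equidistribute in position as well as in momentum.
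\end{abstract}

\section{Introduction}

A basic problem about quantum eigenfunctions is to decide which limiting shapes they can take at high energy. For a point scatterer in a rectangle, the \v{S}eba billiard \cite{Seba}, much is known about typical eigenfunctions. Exceptional ones are harder to study, because they depend on rare configurations in the unperturbed spectrum.

Let $\Omega=(0,a)\times(0,b)$ and $\alpha=a^2/b^2$. The Dirichlet Laplacian has eigenfunctions and eigenvalues
\[
\Phi_{m,n}(x)=\frac2{\sqrt{ab}}\sin\frac{\pi mx_1}a\sin\frac{\pi nx_2}b,\qquad
E_{m,n}=\frac{\pi^2}{a^2}(m^2+\alpha n^2),
\]
with $m,n\geq1$. A delta potential at $p\in\Omega$ is realised by a family of self-adjoint operators $H_\Theta$, $0<\Theta<2\pi$. Eigenfunctions of $H_\Theta$ which are singular at $p$ are called \emph{new}.

Our main result is the following.\footnote{We write $f\ll g$ or $f=O(g)$ for $|f|\leq Cg$. The constant may depend on $\Omega,p,\Theta,\mu,\nu$ and on exponents declared to be fixed. We write $\dist t$ for the distance from $t$ to $\Z$, and $e(t)=\exp(2\pi\mathrm it)$.}

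\begin{theorem}\label{thm:main}
Let $\alpha$ be irrational, $p\in\Omega$ and $0<\Theta<2\pi$. Let $\mu,\nu$ be coprime positive integers with $\Phi_{\mu,\nu}(p)\neq0$; the choice $\mu=\nu=1$ is always allowed. There is a sequence of pairs $(m,n)$, with $m,n\to\infty$ and $\mu m-\alpha\nu n\to0$, along which $E_{m+\mu,n-\nu}$ and $E_{m-\mu,n+\nu}$ are consecutive eigenvalues of $-\Delta$, and the eigenvalue $\lambda$ of $H_\Theta$ between them has a normalised new eigenfunction $\phi$ with
\begin{equation}\label{eq:main}
\Big\|\phi-\frac{\Phi_{m+\mu,n-\nu}-\Phi_{m-\mu,n+\nu}}{\sqrt2}\Big\|_{L^2(\Omega)}\ll\frac1{\sqrt{\log\lambda}}.
\end{equation}
\end{theorem}

Since the two modes differ by a fixed vector, their interference survives in the limit.

\begin{corollary}\label{cor:position}
Along this sequence, weakly,
\[
|\phi(x)|^2\to\frac1{ab}\Big(1-\cos\frac{2\pi\mu x_1}a\cos\frac{2\pi\nu x_2}b\Big).
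\]
In particular the new eigenfunctions of every irrational \v{S}eba billiard have infinitely many different non-uniform limits in position space.
\end{corollary}

Localisation on a pair of modes was predicted by Berkolaiko, Keating and Winn \cite{BKW}. Keating, Marklof and Winn \cite[theorem 4.4 and section 5]{KMW} proved it for $\Theta=\pi$ under two assumptions. The first is that the spectrum contains suitably isolated pairs of very close levels, as a Poisson sequence almost surely does. The second is a lower bound for the eigenfunctions at $p$, which they verify for rational positions of the scatterer. Theorem \ref{thm:main} needs neither. We do not verify their first assumption as stated; we replace it by a different isolation property, which we prove.

The closest later work is that of Kurlberg and Uebersch\"ar \cite{KU}. For Diophantine $\alpha$ they proved unconditionally that almost all new eigenfunctions on the torus localise on a \emph{single} unperturbed level, and they adapted the argument to rectangles. Those eigenfunctions equidistribute in position, in agreement with the density-one theorem of Rudnick and Uebersch\"ar \cite{RU}. On the square torus, exceptional sequences were constructed by Kurlberg and Rosenzweig \cite{KR}, including some which scar in position, and by Kurlberg, Lester and Rosenzweig \cite{KLR}. These constructions use the arithmetic of sums of two squares. Invariance of the limiting measures on general manifolds is studied in \cite{Ver}.

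Close pairs of levels are easily produced from rational approximations to $\alpha$, as in \cite{BBRR}. The difficulty is to keep a third level away, and pair correlation results give no control of this. We use a family of pairs for which a third level corresponds to a value of an indefinite ternary quadratic form, with one variable confined to a Bohr set. For Diophantine $\alpha$ we count these values using two theorems from the preprint of Lindenstrauss, Mohammadi, Wang and Yang \cite{LMWY}, stated in section \ref{sec:quoted}. Those theorems do not see the Bohr condition. To handle it we prove a bound for exponential sums over a random lattice which is uniform in the character (proposition \ref{prop:random}). When $\alpha$ is very well approximable an elementary argument suffices.

In sections \ref{sec:operator} and \ref{sec:quasi} we reduce the theorem to a property of the unperturbed spectrum. Section \ref{sec:local} establishes that property, using a counting estimate proved in section \ref{sec:count}. Section \ref{sec:appl} describes the limits, and the appendix contains the proof of proposition \ref{prop:random}.

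\section{The perturbed operator}\label{sec:operator}

We refer to \cite{CdV} and \cite[section 2]{KMW} for the construction of $H_\Theta$. A dilation of $\Omega$ only rescales the operator and changes $\Theta$, so in the proof we take $a=\pi$. For $y=(y_1,y_2)\in\N^2$ we then have
\[
E_y=Q(y):=y_1^2+\alpha y_2^2 .
\]
These numbers are distinct when $\alpha$ is irrational. We write $p=(ap_1,bp_2)$.

We need one fact about $H_\Theta$ \cite[theorem 3.4]{KMW}. There is a real constant $c_\Theta$ such that each solution $\lambda$ of
\begin{equation}\label{eq:secular}
\sum_y\Phi_y(p)^2\Big(\frac1{E_y-\lambda}-\frac{E_y}{1+E_y^2}\Big)=c_\Theta
\end{equation}
is an eigenvalue, with new eigenfunction
\begin{equation}\label{eq:green}
\sum_y\frac{\Phi_y(p)}{E_y-\lambda}\Phi_y .
\end{equation}
Between consecutive poles the left-hand side of \eqref{eq:secular} increases from $-\infty$ to $+\infty$, so there is exactly one solution there.

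\section{Quasimodes}\label{sec:quasi}

Given distinct $y^+,y^-\in\N^2$, put $E=E_{y^+}$ and
\[
\psi=\frac{\Phi_{y^+}}{\Phi_{y^+}(p)}-\frac{\Phi_{y^-}}{\Phi_{y^-}(p)},\qquad
g=|E_{y^+}-E_{y^-}|,\qquad
D=\sum_{\substack{y\neq y^\pm\\E_y\leq2E}}\frac1{|E_y-E|}.
\]
Up to a factor, $\psi$ is the two-level quasimode of \cite{KMW}. The following criterion takes the place of their spectral assumption.

\begin{lemma}\label{lem:criterion}
Suppose that $|\Phi_{y^\pm}(p)|\gg1$, that $E\geq2$, and that $\epsilon:=g(D+\log E)$ is sufficiently small. Then $E_{y^+}$ and $E_{y^-}$ are consecutive, and the eigenvalue of $H_\Theta$ between them has a normalised eigenfunction within $O(\epsilon)$ of $\psi/\|\psi\|$.
\end{lemma}

\begin{proof}
Every other level below $2E$ is at distance at least $1/D\geq g/\epsilon$ from $E$. So the two levels are consecutive, and the solution $\lambda$ of \eqref{eq:secular} between them satisfies $|E_y-\lambda|\geq\frac12|E_y-E|$ for $y\neq y^\pm$.

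The $\Phi_y(p)$ are bounded, and there are $O(X)$ levels below $X$. Hence the terms of \eqref{eq:secular} with $E_y>2E$ sum to $O(1)$, and the subtracted terms with $E_y\leq2E$ sum to $O(\log E)$. With $s=\Phi_{y^+}(p)^2/(E_{y^+}-\lambda)$ we obtain
\[
\frac{\Phi_{y^-}(p)^2}{E_{y^-}-\lambda}=-s+O(\epsilon/g),\qquad|s|\gg1/g .
\]
The terms of \eqref{eq:green} with $y\neq y^\pm$ have total norm $O(D+1)$. Thus \eqref{eq:green} equals $s(\psi+O(\epsilon))$ in $L^2$, and $\|\psi\|\gg1$.
\end{proof}

\section{Localisation results}\label{sec:local}

Put $d=(\mu,-\nu)$, $\kappa=Q(d)$ and $\beta=\alpha/\kappa$. For $y\in\Z^2$ define
\[
k_y=\nu y_1+\mu y_2,\qquad\omega_y=(\mu y_1-\alpha\nu y_2)/\kappa .
\]
Then
\begin{equation}\label{eq:line}
Q(y)=\beta k_y^2+\kappa\omega_y^2,\qquad y=\frac{k_y}\kappa(\alpha\nu,\mu)+\omega_yd .
\end{equation}
The integer points with a given $k_y$ form a coset of $\Z d$, and $\omega_{y+d}=\omega_y+1$. Our pairs will be $y^\pm=y^\circ\pm d$, where $y^\circ=(m,n)$. For these
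\begin{equation}\label{eq:pair}
E_{y^\pm}=\beta k_{y^\circ}^2+\kappa(\omega_{y^\circ}\pm1)^2,\qquad g=4\kappa|\omega_{y^\circ}|.
\end{equation}

\begin{proposition}\label{prop:isolated}
For every irrational $\alpha$ there is a sequence of points $y^\circ=(m,n)$, with $m,n\to\infty$, along which
\[
\dist{mp_1}+\dist{np_2}\ll(\log E)^{-1/2},\qquad g(D+\log E)\ll(\log E)^{-1}.
\]
\end{proposition}

\begin{proof}[Proof of theorem \ref{thm:main}]
The first estimate shows that both $\Phi_{y^\pm}(p)$ are equal to $\varsigma\Phi_{\mu,\nu}(p)+O((\log E)^{-1/2})$, with the same sign $\varsigma=\pm1$. Lemma \ref{lem:criterion} now gives \eqref{eq:main}. Finally $4|\mu m-\alpha\nu n|=g\to0$.
\end{proof}

We prove proposition \ref{prop:isolated} in two cases.

\subsection{Very well approximable aspect ratios}

Suppose that $\vartheta=\alpha-r/s$ satisfies $|\vartheta|\leq s^{-5}$ for infinitely many reduced fractions $r/s$. Take one with $s$ large. By Dirichlet's theorem there is an integer $1\leq h\ll\log s$ such that $y^\circ=h(\nu r,\mu s)$ satisfies the first estimate of the proposition. We have $g=4\mu\nu hs|\vartheta|\ll hs^{-4}$ and $E\asymp h^2s^2$.

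Let $Q_0(y)=sy_1^2+ry_2^2$, so that $Q(y)=Q_0(y)/s+\vartheta y_2^2$. For $w\in\Z^2$,
\begin{equation}\label{eq:Q0}
Q_0(y^\circ+w)=Q_0(y^\circ)+2hrs\,k_w+Q_0(w).
\end{equation}
If $E_y\leq2E$ and $Q_0(y)\neq Q_0(y^+)$, then $|E_y-E|\geq1/(2s)$. Such $y$ contribute $O(h^3/s)$ to $gD$.

Now let $y=y^\circ+w\neq y^\pm$ satisfy $Q_0(y)=Q_0(y^+)$. By \eqref{eq:Q0}, $2hrs\,k_w+Q_0(w)=Q_0(d)$. If $k_w=0$ this forces $w=\pm d$, which is excluded. Hence $Q_0(w)\gg s^2$ and $|w|\gg s^{1/2}$. Since $s|y_1^2-(y_1^+)^2|=r|y_2^2-(y_2^+)^2|$, it follows that
\[
|E_y-E|=|\vartheta|\,|y_2^2-(y_2^+)^2|\gg|\vartheta|hs^{3/2}\gg gs^{1/2}.
\]
Each such $y$ represents the integer $sQ_0(y^+)$ as $(sy_1)^2+rsy_2^2$. The number of representations is at most a constant times the number of divisors, so it is $O(s^{1/4})$. Altogether $g(D+\log E)\ll s^{-1/4}$, which proves the proposition in this case.

\subsection{Diophantine aspect ratios}

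From here to the end of section \ref{sec:count} we may assume that
\begin{equation}\label{eq:dioph}
|r+\alpha s|\gg(1+|s|)^{-4}\qquad\text{for all }(r,s)\in\Z^2\setminus\{0\}.
\end{equation}
Fix $y^*\in\Z^2$ with $k_{y^*}=1$ and put $\gamma=\omega_{y^*}$. Then $\omega_y\equiv\gamma k_y\pmod 1$. The number $\gamma$ is a fractional linear function of $\alpha$ with integer coefficients and determinant $\pm\mu\nu\neq0$. Hence
\begin{equation}\label{eq:gamma}
\dist{h\gamma}\gg|h|^{-4}\qquad(h\in\Z\setminus\{0\}).
\end{equation}
For $0<\delta\leq\frac12$, a multiple of a Fej\'er kernel gives an even trigonometric polynomial $K$ of degree at most $1/\delta$ with
\begin{equation}\label{eq:fejer}
0\leq K\ll1,\qquad K(t)\geq1\text{ if }\dist t\leq\delta,\qquad\hat K(h)\ll\delta .
\end{equation}
Summing $K(\gamma k)$ over an interval $J$ and using \eqref{eq:gamma}, we get
\begin{equation}\label{eq:bohr}
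\#\{k\in J:\dist{\gamma k}\leq\delta\}\ll\delta|J|+\delta^{-4}.
\end{equation}

By \eqref{eq:pair}, levels close to our pair correspond to values close to $\kappa$ of the ternary form
\[
F(y,k)=Q(y)-\beta k^2 .
\]
The next result is proved in section \ref{sec:count}.

\begin{proposition}\label{prop:count}
Fix $A\geq1$. Let $N$ be large, $L=\log N$ and $L^{-A}\leq\delta\leq\frac12$. Consider the integer points $(y,k)\in\N^2\times[N,2N]$ with $\dist{\gamma k}\leq\delta$.
\begin{enumerate}
\item[(i)] Let $I\subset[-L^A,L^A]$ be an interval. Outside the plane $k_y=k$ and at most four lines through the origin, the number of these points with $F\in I$ is $O(\delta|I|N+NL^{-A})$.
\item[(ii)] For $1\leq U\leq\sqrt N$, the number of these points with $|F|\leq U^2$ is $O(NU^2(\delta+L/U))$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of proposition \ref{prop:isolated} under \eqref{eq:dioph}]
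Let $N_0$ be large, $L_0=\log N_0$ and $\delta=L_0^{-20}$. For each $0\leq k\leq N_0$ take the point $y\in\Z^2$ with $k_y=k$ and $\omega_y\in[0,1)$. Sort the triples $(\omega_y,y_1p_1,y_2p_2)\in[0,1)\times(\R/\Z)^2$ into $O(L_0/\delta)$ boxes with sides $\delta,L_0^{-1/2},L_0^{-1/2}$. Taking differences within the fullest box, we find $\gg\delta N_0/L_0$ integers $k\in[1,N_0]$ for which there is $y^\circ=(m,n)$ with
\[
k_{y^\circ}=k,\qquad|\omega_{y^\circ}|\leq\delta,\qquad\dist{mp_1},\dist{np_2}\leq L_0^{-1/2}.
\]
Some dyadic block $[N,2N]$ with $\sqrt{N_0}\leq N\leq N_0$ therefore contains a set $\mathcal B$ of $\gg\delta N/L$ such integers, where $L=\log N\asymp L_0$. By \eqref{eq:line}, $m,n\asymp N$.

We claim that each of the following fails for only $O(\delta N/L^2)$ elements $k\in\mathcal B$. Here $y$ runs over $\N^2$.
\begin{enumerate}
\item[(a)] No $y$ with $k_y\neq k$ has $|F(y,k)-\kappa|\leq L^{-2}$.
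\item[(b)] At most $L^2\delta^{-1/2}$ points $y$ have $|F(y,k)|\leq\delta^{-1/2}$.
\item[(c)] The sum of $1/|F(y,k)|$ over $\delta^{-1/2}<|F(y,k)|\leq N$ is at most $L^3\delta^{-3/4}$.
\end{enumerate}
We use proposition \ref{prop:count} with $A=30$. For (a), part (i) deals with all points off the exceptional lines. On such a line $F$ is a constant multiple of $k^2$. So the inequality in (a) confines $k$ to an interval of length $O(N/L^2)$, and \eqref{eq:bohr} applies. For (b), the exceptional plane and lines give $O(\delta^{-1/4})$ points for each $k$. The other points number $O(\delta^{1/2}N)$ in total, and we apply Markov's inequality. For (c), a dyadic decomposition and part (ii) bound the total over $k\in\mathcal B$ by $O(NL\delta^{1/4})$, and we apply Markov's inequality again.

Hence some $k\in\mathcal B$ satisfies (a), (b) and (c). For this $k$ we have $E_y-E=F(y,k)-\kappa+O(\delta)$. By \eqref{eq:line}, the points $y\neq y^\pm$ with $k_y=k$ have $|E_y-E|\geq\frac12$. Together with (a), this puts every level outside the pair at distance $\gg L^{-2}$ from $E$. The levels with $|F|>N$ contribute $O(L)$ to $D$, because the number of levels below $X$ is a constant times $X$, plus $O(\sqrt X)$. Therefore
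\[
D\ll L^4\delta^{-1/2}+L^3\delta^{-3/4}+L .
\]
Since $g\ll\delta\asymp L^{-20}$, we get $g(D+\log E)\ll L^{-2}$.
\end{proof}

\section{Lattice points near a cone}\label{sec:count}

\subsection{Coordinates and quoted results}\label{sec:quoted}

For $v=(v_1,v_2,z)\in\R^3$ put $q=2v_1z-v_2^2$ and $\theta=v_2/z$. In $z>0$ we use $(z,\theta,q)$ as coordinates; then $\rmd v=\frac12\,\rmd z\,\rmd\theta\,\rmd q$. Let
\[
a_tv=(tv_1,v_2,z/t),\qquad u_rv=(v_1-rv_2+\tfrac12r^2z,\;v_2-rz,\;z).
\]
The map $a_tu_r$ sends $(z,\theta,q)$ to $(z/t,\,t(\theta-r),\,q)$.

Let $X$ be the space of unimodular lattices in $\R^3$, with Haar probability measure $\mathsf m$. A \emph{character} of $\Lambda\in X$ is a homomorphism $\chi:\Lambda\to\R/\Z$. A linear map $g$ acts on pairs by $g(\Lambda,\chi)=(g\Lambda,\chi\circ g^{-1})$. Define
\[
\iota(y,k)=(\alpha\beta)^{-1/6}\big(\tfrac12(\sqrt\beta k-y_1),\;\sqrt\alpha y_2,\;\sqrt\beta k+y_1\big).
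\]
Then $\Lambda_0=\iota\Z^3$ is unimodular and $q\circ\iota=-(\alpha\beta)^{-1/3}F$. Let $\chi_0$ be the character of $\Lambda_0$ given by $\chi_0(\iota(y,k))=\gamma k$.

We use the following results. The approach to counting through the translates $a_tu_r\Lambda_0$ is that of Eskin, Margulis and Mozes \cite{EMM}.

\medskip\noindent\textbf{Moments} (Siegel and Rogers; see \cite{Rog}). For a Borel set $\mathcal S\subset\R^3\setminus\{0\}$,
\begin{equation}\label{eq:rogers}
\int\#(\Lambda\cap\mathcal S)\,\rmd\mathsf m=\operatorname{vol}\mathcal S,\qquad
\int\#(\Lambda\cap\mathcal S)^2\,\rmd\mathsf m\ll(\operatorname{vol}\mathcal S)^2+\operatorname{vol}\mathcal S .
\end{equation}

\noindent\textbf{Upper bound} (\cite[lemma 3.1 and theorem 3.3]{EMM}; the unipotent form is recorded in \cite[section 1.1]{Kim}). For a fixed $\Lambda\in X$, a fixed ball $\mathcal O$ about the origin and $t\geq1$,
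\begin{equation}\label{eq:emm}
\int_0^1\#(a_tu_r\Lambda\cap\mathcal O)\,\rmd r\ll\log2t .
\end{equation}

\noindent\textbf{Equidistribution} \cite[theorem 1.1]{LMWY}. There are constants $C,c>0$ and a Sobolev norm $\mathrm{Sob}$ with the following property. Let $\Lambda\in X$, let $V$ be large in terms of $\Lambda$, and let $t\geq V^C$. Either
\[
\Big|\int_0^1\varphi(a_tu_r\Lambda)\,\rmd r-\int\varphi\,\rmd\mathsf m\Big|\leq\mathrm{Sob}(\varphi)V^{-c}\qquad\text{for all }\varphi\in C_c^\infty(X),
\]
or $\Lambda$ is within $V^C(\log t)^Ct^{-2}$ of a periodic $\mathrm{SO}(q)^\circ$-orbit of volume at most $V$.

Near $\Lambda_0$, such a periodic orbit comes from an integral form with coefficients $O(V^{C'})$; see \cite[section 17]{EMV} and compare \cite[theorem 2.1]{LMWY}. The ratio of its coefficients of $y_2^2$ and $y_1^2$ approximates $\alpha$. When $V$ is a small power of $t$, this contradicts \eqref{eq:dioph}. So for some $c>0$ and all large $t$,
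\begin{equation}\label{eq:equi}
\int_0^1\varphi(a_tu_r\Lambda_0)\,\rmd r=\int\varphi\,\rmd\mathsf m+O(\mathrm{Sob}(\varphi)t^{-c}).
\end{equation}

\noindent\textbf{Counting} \cite[theorem 2.3]{LMWY}, which builds on \cite{Kim}. Let $P$ be an indefinite ternary form of determinant one. Suppose that, for some $A_0\geq10^3$, every non-degenerate integral form $P'$ satisfies $\|P-(\det P')^{-1/3}P'\|\geq\|P'\|^{-A_0}$. Fix a sufficiently small $\epsilon_0>0$. Then there are $C,c>0$ such that, for large $T$ and any interval $I'\subset[-Y,Y]$, the number of $w\in\Z^3$ with $\|w\|\leq T$ and $P(w)\in I'$, outside at most four lines and four planes through the origin, is at most
\begin{equation}\label{eq:total}
C_P|I'|T+O((1+Y)^CT^{1-c}).
\end{equation}
Here $C_P|I'|T$ is the leading term of the volume of the region. Each exceptional plane is spanned by integer vectors $w_1,w_2$ of norm at most $T^{\epsilon_0}$ with $|P^*(w_1\wedge w_2)|\leq T^{-2+\epsilon_0}$, where $P^*$ is the dual form.

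We apply this to $P=q\circ\iota$. Comparing two coefficients as above, \eqref{eq:dioph} gives the hypothesis with $\gg\|P'\|^{-5}$ on the right. The implied constant is absorbed by increasing $A_0$, after a change of basis of $\Z^3$ which makes $\|P\|$ large and so deals with $\|P'\|=1$. This alters only the norm in \eqref{eq:total}, and our argument works for any fixed norm.

The value of $P^*$ at $(n_1,n_2,n_3)$ is a fixed multiple of
\[
(n_1^2-\nu^2n_3^2)+(n_2^2-\mu^2n_3^2)/\alpha .
\]
At $w_1\wedge w_2$ this is $\gg T^{-16\epsilon_0}$ by \eqref{eq:dioph}, unless both brackets vanish. Taking $\epsilon_0<1/10$, we see that the exceptional planes are among
\begin{equation}\label{eq:planes}
\pm\nu y_1\pm\mu y_2=k .
\end{equation}

\subsection{Wide windows}

\begin{lemma}\label{lem:wide}
Let $G$ be smooth and supported in a fixed ball. For $h\in\Z$, $t\geq2$ and $U\geq1$,
\begin{multline*}
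\int_0^1\Big|U^{-3}\sum_{v\in\Lambda_0}G(U^{-1}a_tu_rv)e(h\chi_0(v))-\one_{h=0}\int G\Big|\,\rmd r\\
\ll\|G\|_{C^5}\Big(\frac{\log t}U+\frac{(1+|h|)^2}{\sqrt t}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Identify $\R^3$ with its dual by the bilinear form of $q$, which $a_tu_r$ preserves. By Poisson summation the integrand is
\[
\ll\|G\|_{C^5}\sum_{\xi\in\Xi}(1+U|a_tu_r\xi|)^{-5},
\]
where $\Xi$ is a translate of the dual lattice of $\Lambda_0$, with the origin removed if $h=0$. Pairing with $\iota(0,0,1)$ and using \eqref{eq:gamma} when $h\neq0$, we see that $|\xi|\gg(1+|h|)^{-4}$ on $\Xi$. It suffices to prove
\begin{equation}\label{eq:short}
\int_0^1\#\{\xi\in\Xi:|a_tu_r\xi|\leq\epsilon\}\,\rmd r\ll(\epsilon+\epsilon^3)\log t+(1+|h|)^2\sqrt{\epsilon/t},
\end{equation}
and to sum this over $\epsilon=2^j/U$, $j\geq0$, with weights $2^{-5j}$.

A translate of a lattice has no more points in a ball than the lattice has in the ball of twice the radius about the origin. So \eqref{eq:emm} also holds, uniformly, for translates of the dual lattice. Covering by unit balls gives \eqref{eq:short} for $\epsilon\geq1$.

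Let $\epsilon<1$. The first coordinate of $u_r\xi$ is a polynomial in $r$ of degree at most two, with largest coefficient $\asymp|\xi|$. Hence $|a_tu_r\xi|\leq\epsilon$ holds on a set of $r$ of measure $O(\sqrt{\epsilon/(t|\xi|)})$, and only if $|\xi|\ll\epsilon t$. The $O(1)$ vectors with $|\xi|\leq1$ give the last term of \eqref{eq:short}.

Next suppose that $Y\leq|\xi|\leq2Y$, with $1\leq Y\ll\epsilon t$, and that $|a_tu_r\xi|\leq\epsilon$ for some $r\in[0,1]$. The coordinates of $u_r\xi$ are $O(1/Y)$, $O(1)$ and $O(Y)$. So $|a_Yu_{r'}\xi|\ll1$ whenever $|r'-r|\leq1/Y$. By \eqref{eq:emm} there are $O(Y\log2Y)$ such $\xi$. They contribute $O(\sqrt{\epsilon Y/t}\log t)$, and the sum over dyadic $Y$ is $O(\epsilon\log t)$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:count}(ii)]
Let $t=N/U$. For a point to be counted, $v=\iota(y,k)$ has $z\asymp N$, $q\ll U^2$ and $0<\theta\leq1+O(U^2/N^2)$. Thus $|a_tu_rv|\ll U$ for all $r\in[0,1]$ with $|r-\theta|\leq U/N$, and these $r$ have measure $\gg U/N$. Choose $G\geq0$ with $G\geq1$ on a large fixed ball. The count is
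\[
\ll\frac NU\int_0^1\sum_{v\in\Lambda_0}G(U^{-1}a_tu_rv)K(\chi_0(v))\,\rmd r
\ll NU^2\Big(\delta+\frac LU+\frac1{\delta^2N^{1/4}}\Big)
\]
by \eqref{eq:fejer} and lemma \ref{lem:wide}. The last term is smaller than $\delta$.
\end{proof}

\subsection{Narrow windows}

Fix $B\geq1$. Let $R$ be large and $M=(\log R)^B$. Let $w,f,\eta$ be real functions on $\R$ which are bounded by $M$ and $M$-Lipschitz. Suppose that $w$ is supported in $[1,2]$, that $f$ and $\eta$ are supported in $[-M,M]$, and that $\eta\geq0$ and $\int\eta=1$. For an interval $J$ put $\eta_J=\one_J*\eta$ and
\[
W_J(v)=w(z)\eta_J(\theta)f(q),\qquad S^f_J(\Lambda,\chi)=\sum_{v\in\Lambda}W_J(v)e(\chi(v)).
\]
The sum $S^f_{[0,R]}$ typically has about $R$ terms, up to powers of $M$.

\begin{proposition}\label{prop:random}
If $\int f=0$ then, with $c_0=1/5000$,
\[
\int\sup_\chi|S^f_{[0,R]}(\Lambda,\chi)|\,\rmd\mathsf m(\Lambda)\ll_BR^{1-c_0}.
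\]
\end{proposition}

This is proved in the appendix. Because of the supremum, it can be transferred to our orbit using equidistribution of the lattices alone.

\begin{corollary}\label{cor:transfer}
There is $c_1\in(0,\frac1{10})$ with the following property. Let $R=T^{c_1}$, $t\geq\sqrt T$ and $\int f=0$. For all $r\in[0,1]$ outside a set of measure $O(R^{-c_0/2})$,
\begin{equation}\label{eq:good}
\sup_\chi|S^f_{[0,R]}(a_tu_r\Lambda_0,\chi)|\leq2R^{1-c_0/2}.
\end{equation}
\end{corollary}

\begin{proof}
Let $\mathcal G$ be the set of lattices which have $\sup_\chi|S^f_{[0,R]}|\leq R^{1-c_0/2}$ and no non-zero vector shorter than $1/R$. By proposition \ref{prop:random} and \eqref{eq:rogers}, $\mathsf m(\mathcal G)=1-O(R^{-c_0/2})$.

The function $W_{[0,R]}$ is $O(R^3)$-Lipschitz and supported in a ball of radius $O(R^2)$. A lattice in $\mathcal G$ has $O(R^9)$ points in such a ball. Hence $\sup_\chi|S^f_{[0,R]}(g\Lambda,\chi)|\leq2R^{1-c_0/2}$ whenever $\Lambda\in\mathcal G$ and $\|g-\mathrm{Id}\|\leq R^{-30}$.

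Convolve $\one_{\mathcal G}$ with a smooth probability density supported on these $g\in\mathrm{SL}_3(\R)$. The result $\varphi$ satisfies $0\leq\varphi\leq1$, $\int\varphi=\mathsf m(\mathcal G)$ and $\mathrm{Sob}(\varphi)\ll R^C$. If $c_1$ is small, \eqref{eq:equi} shows that $\varphi(a_tu_r\Lambda_0)>0$ outside a set of $r$ of measure $O(R^{-c_0/2})$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:count}(i)]
Choose $T\asymp N$ so that all points to be counted have norm at most $T$. Put $I'=-(\alpha\beta)^{-1/3}I$. Let $\mathcal X$ be the union of the planes \eqref{eq:planes} and the exceptional lines in \eqref{eq:total}. Let $\mathcal Y$ be the indicator function of
\[
\{(y,k)\notin\mathcal X:\ \|(y,k)\|\leq T,\ F(y,k)\in I\}.
\]
By \eqref{eq:line}, the solutions of $F\in I$ on the plane $k_y=k$ lie within $O(L^A)$ of the line through $(\alpha\nu,\mu,\kappa)$. Those on the other planes \eqref{eq:planes} are obtained by sign changes, so they miss $\N^2\times[N,2N]$. It is therefore enough to bound $\sum K(\gamma k)\mathcal Y(y,k)$. We shall construct a minorant of $\mathcal Y$ which carries nearly all its mass and whose twisted sums are small.

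\emph{The minorant.} Consider first the octant $y_1,y_2,k>0$, in which the cone $q=0$ is parametrised by $z>0$ and $0<\theta<1$. Put $Z(r)=\|\iota^{-1}(r^2/2,r,1)\|^{-1}$. This octant contributes $\frac12\int_0^1Z$ to the constant $C_P$.

Let $\sigma=L^{-2A}$, $U=L^{14A+1}$ and $R=T^{c_1}$. We choose:
\begin{itemize}
\item a smooth $w\geq0$ supported in $[1,1+\sigma]$, with $\int w(z)\,\rmd z/z=1$ and $w^{(j)}\ll\sigma^{-j-1}$;
\item a $\sigma^{-1}$-Lipschitz $f$ with $0\leq f\leq\one_{I'}$ and $\int f\geq|I'|-2\sigma$;
\item a fixed smooth probability density $b_0$ on $[-1,1]$.
\end{itemize}
Put
\[
\eta(\theta)=U^{-1}b_0(\theta/U),\qquad f_1(q)=\Big(\int f\Big)U^{-2}b_0(q/U^2),\qquad f_0=f-f_1 .
\]
Then $\int f_0=0$, and all these functions are admissible for a suitable fixed $B$.

Start with the set of $(t,r)$ such that $\sigma\leq r\leq1-\sigma$ and $\sigma T\leq t\leq(1-2\sigma)Z(r)T$. Remove the pairs for which \eqref{eq:good} fails for $f_0$. Also remove those with $r$ within $\sigma$ of the $\theta$-coordinate of $\iota(\alpha\nu,\mu,\kappa)$ or of an exceptional line. By corollary \ref{cor:transfer}, the remaining set $\mathcal D$ has area $T\int_0^1Z+O(\sigma T)$. Define
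\[
\mathcal W(v)=f(q)\iint_{\mathcal D}w(z/t)\,R^{-1}\eta_{[0,R]}(t(\theta-r))\,\rmd r\,\rmd t .
\]
The same integral over all $t>0$ and $r\in\R$ equals $1$. The integrand vanishes unless $t\leq z\leq(1+\sigma)t$ and $\theta-r\ll R/(\sigma T)$. Hence, for large $T$, the function $\mathcal W\circ\iota$ is supported in the octant and $0\leq\mathcal W\circ\iota\leq\mathcal Y$.

\emph{Its twisted sums.} For $|h|\leq1/\delta$ we have
\[
\sum_{v\in\Lambda_0}\mathcal W(v)e(h\chi_0(v))=\iint_{\mathcal D}R^{-1}\big(S^{f_0}_{[0,R]}+S^{f_1}_{[0,R]}\big)\big(a_tu_r(\Lambda_0,h\chi_0)\big)\,\rmd r\,\rmd t .
\]
By \eqref{eq:good}, $f_0$ contributes $O(TR^{-c_0/2})$. For $f_1$ put $G=w(z)b_0(\theta)b_0(q)$, so that $\int G=\frac12+O(\sigma)$ and $\|G\|_{C^5}\ll\sigma^{-6}$. The corresponding integrand is
\[
\Big(\int f\Big)\frac1R\int_0^RU^{-3}\sum_{v\in\Lambda_0}G(U^{-1}a_{t/U}u_{r+s/t}v)e(h\chi_0(v))\,\rmd s .
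\]
Here $r+s/t\in[0,1]$. We apply lemma \ref{lem:wide} for each $t$ and $s$. Since it bounds the integral of an absolute value, it applies to any subset of the values of $r$. Our choices of $\sigma$ and $U$ give
\begin{equation}\label{eq:twisted}
\sum_{v\in\Lambda_0}\mathcal W(v)e(h\chi_0(v))=\one_{h=0}\,\frac{|I'|T}2\int_0^1Z+O(TL^{-A}).
\end{equation}

\emph{Conclusion.} Sign changes of $y_1,y_2,k$ preserve $F$ and $K(\gamma k)$. So the construction applies to each of the eight octants, with the norm and the exceptional lines transformed accordingly. Adding the eight minorants gives a function $\mathcal Y_0$ on $\Z^3$ with $0\leq\mathcal Y_0\leq\mathcal Y$.

Comparing the case $h=0$ of \eqref{eq:twisted} with \eqref{eq:total}, we find that $\sum(\mathcal Y-\mathcal Y_0)\ll TL^{-A}$. Expanding $K$ in its Fourier series and using \eqref{eq:twisted}, we find that $\sum K(\gamma k)\mathcal Y_0\ll\delta|I|T+TL^{-A}$. Since $K$ is bounded, the same estimate holds for $\sum K(\gamma k)\mathcal Y$.
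\end{proof}

\section{Application to position and momentum distributions}\label{sec:appl}

\begin{proof}[Proof of corollary \ref{cor:position}]
By \eqref{eq:main}, $|\phi|^2-\frac12(\Phi_{y^+}-\Phi_{y^-})^2\to0$ in $L^1$. Both $\Phi_{y^\pm}^2$ tend weakly to $1/(ab)$, and
\[
\Phi_{y^+}\Phi_{y^-}=\frac1{ab}\Big(\cos\frac{2\pi\mu x_1}a-\cos\frac{2\pi mx_1}a\Big)\Big(\cos\frac{2\pi\nu x_2}b-\cos\frac{2\pi nx_2}b\Big).
\]
The Riemann--Lebesgue lemma gives the stated limit. For the last assertion take $\nu=1$ and any $\mu$ with $\mu p_1\notin\Z$.
\end{proof}

In momentum space $\phi$ is concentrated around the eight points $(\pm\pi y_1/a,\pm\pi y_2/b)$, $y=y^\pm$, as described in \cite{KMW}. After division by $\sqrt\lambda$ these points approach the four directions $(\pm\nu a,\pm\mu b)$, which are the directions of a family of periodic billiard orbits. Our method does not produce a pair of modes with different limiting directions.

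\begin{remark}
If $\alpha=r/s$ is rational, the approximation \eqref{eq:main} holds for a trivial reason. With $y^\circ=h(\nu r,\mu s)$ the two levels coincide. The function $\psi$ of section \ref{sec:quasi} vanishes at $p$, so it is an exact eigenfunction of $H_\Theta$, though not a new one. It remains only to choose $h\to\infty$ by Dirichlet's theorem. Thus eigenfunctions satisfying \eqref{eq:main} exist in every rectangle.
\end{remark}

\appendix
\section{Exponential sums over a random lattice}

We prove proposition \ref{prop:random}. A character with a large sum must also have a large sum over a shorter range of $\theta$, and decoupling shows that few characters do. We then perturb the lattice in a way that the short range does not detect, but which forces cancellation in the long range. This use of the polynomial divergence of nearby unipotent orbits is modelled on Ratner's \cite{Rat}.

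We write $Y\lessapprox Y'$ if $Y\ll_\epsilon R^\epsilon Y'$ for every $\epsilon>0$; in particular $M\lessapprox1$. We may assume that $|w|,|f|\leq1$, and we drop $f$ from the notation $S_J^f$. In this appendix
\[
\ell=\lfloor R^{1/10}\rfloor,\quad R'=R/\ell,\quad\sigma=\ell^{-1/200},\quad\rho=\sigma^2M^{-3}.
\]
For an interval $J\subset[-R,R]$, let $\mathcal E_J$ be the set of lattices having a character $\chi$ with
\[
|S_{[0,R']}(\Lambda,\chi)|\geq\sigma R'\qquad\text{and}\qquad|S_J(\Lambda,\chi)|\geq\sigma R .
\]

\begin{lemma}\label{lem:twoscale}
Uniformly in $J$, we have $\mathsf m(\mathcal E_J)\lessapprox\sigma$.
\end{lemma}

\begin{proof}[Proof of proposition \ref{prop:random}]
We have $S_J(u_r(\Lambda,\chi))=S_{J+r}(\Lambda,\chi)$, and $S_{[0,R]}$ is the sum of the $S_{[jR',(j+1)R']}$ over $0\leq j<\ell$. Let $N_j$ be the number of points of $\Lambda$ in the support of $W_{[jR',(j+1)R']}$. For every $\chi$,
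\[
|S_{[0,R]}(\Lambda,\chi)|\leq\sigma R+\sum_jN_j\,\one\{u_{jR'}\Lambda\in\mathcal E_{[-jR',R-jR']}\}.
\]
Indeed, either the left-hand side is below $\sigma R$, or every block whose sum is at least $\sigma R'$ appears on the right. By \eqref{eq:rogers}, $\int N_j^2\,\rmd\mathsf m\lessapprox R'^2$. The Cauchy--Schwarz inequality and lemma \ref{lem:twoscale} bound the mean of the right-hand side by $\lessapprox\sigma^{1/2}R\asymp R^{1-1/4000}$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:twoscale}]
We identify the characters of $\Lambda$ with the torus $\R^3/\Lambda^*$, which has volume one. Let
\[
\mathcal U=\{\xi:|\xi_1|\leq\rho/R'^2,\ |\xi_2|\leq\rho/R',\ |\xi_3|\leq\rho\}.
\]
Let $N'$ be the number of points of $\Lambda$ with $\frac12\leq z\leq3$, $|\theta|\leq2R'$ and $|q|\leq2M$. Let $n_1,n_2,\dots$ count the points of $\Lambda$ in the support of $W_{[0,R']}$ with $\theta$ in consecutive intervals of length $\sqrt M$. Call $\Lambda$ \emph{typical} if
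\[
N'\leq\sigma^{-1}MR',\qquad\sum_jn_j^2\leq\sigma^{-1}M^3R',\qquad\Lambda^*\cap2\mathcal U=\{0\}.
\]
By \eqref{eq:rogers}, applied to $\Lambda$ and to $\Lambda^*$, the other lattices have measure $O(\sigma)$.

\emph{Step 1: few characters have a large short sum.} We use the decoupling theorem for the cone \cite[theorem 1.2]{BD}. Let a function on $\R^3$ have Fourier support within $\varrho$ of a fixed compact piece of the cone, away from the vertex. The theorem says that its $L^6$ norm is at most $O_\epsilon(\varrho^{-\epsilon})$ times the $\ell^2$ sum of the $L^6$ norms of its parts in sectors of angular width $\varrho^{1/2}$. The same holds for mean values of trigonometric polynomials, as one sees by multiplying by a function whose Fourier support shrinks to the origin.

The map $\operatorname{diag}(R'^{-2},R'^{-1},1)$ takes the frequencies of $\chi\mapsto S_{[0,R']}(\Lambda,\chi)$ to within $O(M/R'^2)$ of such a piece of the cone. The part in the $j$th sector is bounded by $n_j$. So for typical $\Lambda$,
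\begin{equation}\label{eq:L6}
\int|S_{[0,R']}(\Lambda,\chi)|^6\,\rmd\chi\lessapprox\Big(\sum_jn_j^2\Big)^3\lessapprox\sigma^{-3}R'^3 .
\end{equation}

Call $\chi$ \emph{active} if $|S_{[0,R']}(\Lambda,\chi)|\geq\sigma R'/2$. Moving $\chi$ by an element of $\mathcal U$ changes this sum by $O(\rho N')=o(\sigma R')$. Choose a maximal family of active characters $\chi_i$ for which the sets $\chi_i+\mathcal U$ are disjoint. Each of these sets has volume $8\rho^3/R'^3$, and the sum is at least $\sigma R'/4$ on it. By \eqref{eq:L6},
\begin{equation}\label{eq:few}
\#\{\chi_i\}\lessapprox\sigma^{-15},
\end{equation}
and every active character lies in some $\chi_i+2\mathcal U$.

\emph{Step 2: the perturbation.} For $s\in[-1,1]^2$ define $g_s\in\mathrm{SL}_3(\R)$ by
\[
g_sv=\big(v_1,\;v_2,\;z+\rho s_1v_2/R'^3+\rho s_2v_1/R'^4\big).
\]
Then
\[
q(g_sv)=q(v)+s\cdot\zeta(v),\qquad\zeta(v)=2\rho v_1\big(v_2/R'^3,\;v_1/R'^4\big).
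\]
We identify characters of $g_s\Lambda$ with characters of $\Lambda$ by means of $g_s$.

In the short range, where $v_1\ll R'^2$ and $v_2\ll R'$, the map $g_s$ changes each of $z,\theta,q$ by $O(\rho)$. For typical $\Lambda$ it therefore changes $S_{[0,R']}$ by $O(M\rho N')=o(\sigma R')$. So if $\Lambda$ is typical and $g_s\Lambda\in\mathcal E_J$, the character $\chi$ in the definition of $\mathcal E_J$ is active for $\Lambda$. Hence $\chi=\chi_i+\xi$ for some $i$ and some $\xi\in2\mathcal U$. The $\chi_i$ do not depend on $s$.

In the long range, where $v_1\ll R^2$ and $v_2\ll R$, the map $g_s$ changes $z$ by $O(\ell^4/R^2)$, $\theta$ by $O(\ell^4/R)$ and $q$ by $O(\ell^4)$. Let $\tau=\ell^{-5/2}$. Divide the region
\[
1\leq z\leq2,\qquad\sigma^2R\leq|\theta|\leq2R,\qquad|q|\leq\ell^5
\]
into $O(\tau^{-2})$ cells $C$, in each of which $z$ varies by at most $\tau$ and $\theta$ by at most $\tau R$. On a cell, $\xi\cdot v$ varies by $O(\tau\ell^2)=O(\ell^{-1/2})$. Put
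\[
T_{C,i}(s)=\sum_{v\in\Lambda\cap C}w(z)\eta_J(\theta)e(\chi_i(v))f(q(g_sv)),
\]
where $z$ and $\theta$ are the coordinates of $v$. Using the Lipschitz bounds for $w$ and $\eta_J$, we conclude that for typical $\Lambda$ with $g_s\Lambda\in\mathcal E_J$,
\begin{equation}\label{eq:cells}
\sigma R\leq\sum_i\sum_C|T_{C,i}(s)|+O\big(\ell^{-1/2}N_*(s)+N_{**}(s)\big).
\end{equation}
Here $N_*(s)$ counts the points of $g_s\Lambda$ with $\frac12\leq z\leq3$, $|\theta|\leq3R$ and $|q|\leq M$, and $N_{**}(s)$ counts those among them with $|\theta|\leq2\sigma^2R$. Their means over $\Lambda$ are $\lessapprox R$ and $\lessapprox\sigma^2R$.

\emph{Step 3: cancellation in a cell.} Fix a smooth probability density $\varpi$ supported in $[-1,1]^2$, and let $\tau'=\ell^{-11/4}$. Suppose that $v,v'\in C$ have $|\theta-\theta'|\geq\tau'R$. On $C$ we have $|v_1|\gg\sigma^4R^2$, $|v_2|\gg\sigma^2R$ and $v_1/v_2=\theta/2+O(\ell^5/(\sigma^2R))$. Hence
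\[
|\det(\zeta(v),\zeta(v'))|=\frac{4\rho^2|v_1v_1'v_2v_2'|}{R'^7}\Big|\frac{v_1}{v_2}-\frac{v_1'}{v_2'}\Big|\gg\rho^2\sigma^{12}\ell^7\tau'.
\]
Also $|\zeta(v)|\ll\rho\ell^4$. So a unit vector $\mathbf e$ perpendicular to $\zeta(v)$ satisfies $|\mathbf e\cdot\zeta(v')|\gg\rho\sigma^{12}\ell^{1/4}$.

Since $\int f=0$, the function $f$ has a primitive which is supported in $[-M,M]$ and bounded by $2M$. We integrate by parts in the direction $\mathbf e$, along which $q(g_sv)$ is constant, to get
\begin{multline*}
\Big|\int f(q(g_sv))f(q(g_sv'))\varpi(s)\,\rmd s\Big|\\
\lessapprox\sigma^{-14}\ell^{-1/4}\int_{[-1,1]^2}\one\{|q(g_sv)|\leq M,\ |q(g_sv')|\leq M\}\,\rmd s .
\end{multline*}

Divide $C$ into $O(\tau/\tau')$ subcells $C'$ of length $\tau'R$ in $\theta$. Pairs with $|\theta-\theta'|<\tau'R$ lie in equal or adjacent subcells, and we bound them trivially. Write $n_C(s)=\#\{v\in\Lambda\cap C:|q(g_sv)|\leq M\}$, and similarly for $C'$. Expanding the square gives
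\[
\int|T_{C,i}|^2\varpi\,\rmd s\lessapprox V_C:=\int_{[-1,1]^2}\Big(\sigma^{-14}\ell^{-1/4}n_C(s)^2+\sum_{C'\subset C}n_{C'}(s)^2\Big)\rmd s .
\]
The quantity $V_C$ does not depend on $i$. The map $g_s$ preserves volume and moves $z$ and $\theta$ by much less than the sides of a subcell. So $n_C(s)$ and $n_{C'}(s)$ count lattice points in sets of volume $O(M\tau^2R)$ and $O(M\tau\tau'R)$. Since $\tau\tau'R\geq1$ and $\tau'/\tau=\ell^{-1/4}$, \eqref{eq:rogers} gives $\int V_C\,\rmd\mathsf m\lessapprox\sigma^{-14}\ell^{-1/4}(\tau^2R)^2$. Therefore
\begin{equation}\label{eq:variance}
\int\sum_CV_C^{1/2}\,\rmd\mathsf m\lessapprox\sigma^{-7}\ell^{-1/8}R .
\end{equation}

\emph{Step 4: conclusion.} By invariance of $\mathsf m$,
\[
\mathsf m(\mathcal E_J)=\iint\one\{g_s\Lambda\in\mathcal E_J\}\,\varpi(s)\,\rmd s\,\rmd\mathsf m(\Lambda).
\]
Lattices which are not typical contribute $O(\sigma)$. For the others we use \eqref{eq:cells}, \eqref{eq:few} and \eqref{eq:variance}. This gives
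\[
\mathsf m(\mathcal E_J)\lessapprox\sigma+\sigma^{-1}\big(\sigma^{-22}\ell^{-1/8}+\ell^{-1/2}+\sigma^2\big)\ll\sigma,
\]
because $\ell^{-1/8}=\sigma^{25}$.
\end{proof}

\end{document}
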